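# Equilibrium measures, a Hadamard inequality for flat tori, and the tau constant of a metrized graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tau constant τ(Γ) of a metrized graph is half the constant potential of its equilibrium measure for the resistance metric. Cinkir conjectured that τ(Γ) > ℓ(Γ)/108, where ℓ is the total length, and proved the bound 1/108 for edge connectivity at least 6. Cubic counterexamples were found recently. We settle the remaining cases: the conjecture holds for all k-edge-connected graphs if and only if k ≥ 4. We also show that the optimal constant c_τ = inf τ/ℓ is not attained and satisfies 1/235 < c_τ < 1/198. The main tool is a sharp lower bound for the mean squared distance to a Euclidean lattice.

## 1. Introduction

A metrized graph Γ is a finite connected graph, with loops and parallel edges allowed, whose edges are intervals of lengths ℓ_e > 0. Write ℓ(Γ) = Σℓ_e. Let r(x,y) be the effective resistance between points x and y, with resistance equal to length. The canonical measure of Chinburg and Rumely [CR] is the signed measure μ of total mass 1 with constant potential:

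$$\int_\Gamma r(x,y)\,d\mu(y)=2\tau(\Gamma)\qquad\text{for all }x\in\Gamma .$$

The number τ(Γ) is the tau constant of Baker and Rumely [BR]. It occurs in the Arakelov theory of curves and in formulas for heights of Jacobians [dJS]. Put

$$c_\tau=\inf_{\ell(\Gamma)>0}\ \tau(\Gamma)/\ell(\Gamma).$$

### Previous results

- Baker and Rumely [BR, Conjecture 14.5] conjectured that c_τ > 0.
- Cinkir conjectured that τ > ℓ/108 always holds, and gave families whose ratio approaches 1/108 [C2].
- Cinkir [C1] proved τ ≥ ℓ/108 for edge connectivity at least 6, and τ ≥ ℓ/300 for edge connectivity 5.
- The recent preprint [U] proves that c_τ > 0. It also constructs cubic graphs showing that c_τ ≤ 59/7260 ≈ 1/123, so Cinkir's conjecture is false in general.

As far as I know, Cinkir's conjecture remained open for edge connectivity 4 and 5, and 59/7260 was the best upper bound for c_τ.

### New results

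Call Γ *k-edge-connected* if, for some choice of vertex set, every cut has at least k edges.

**Theorem 1.** *If Γ is k-edge-connected with k ≥ 3, then*

$$\tau(\Gamma)\ \ge\ \gamma_k\,\ell(\Gamma),\qquad \gamma_k=\frac13\sin^2\!\Big(\frac13\arcsin\Big(1-\frac2k\Big)\Big).$$

*Here γ₄ > 1/100, γ₅ > 1/67 and γ₆ > 1/52. The inequality τ > ℓ/108 holds for all k-edge-connected graphs of positive length if and only if k ≥ 4.*

**Theorem 2.** *The infimum c_τ is not attained, and*

$$\frac1{235}<\gamma_3\ \le\ c_\tau\ \le\ \frac{239}{47520}<\frac1{198}.$$

The lower bounds come from an inequality for arbitrary lattices. For a full-rank lattice L ⊂ ℝⁿ with dual lattice L\*, define

$$I(L)=\int_{\mathbb R^n/L}\operatorname{dist}(x,L)^2\,dx,$$

where dx is Haar probability measure.

**Theorem 3.** *If v₁,…,vₙ ∈ L\* are linearly independent, then*

$$I(L)\ \ge\ \frac1{12}\sum_{i=1}^n\frac1{|v_i|^2}.$$

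*Equality holds when the vᵢ form an orthogonal basis of L\*.*

I do not determine c_τ exactly: the bounds γ₃ and 239/47520 differ by a factor of about 1.18. The qualitative statement c_τ > 0 is due to [U]. I have seen only the abstract and part of the introduction of [U], not the value of its lower constant, so I make no numerical comparison with that constant. No proof below uses [U].

### An analogy and an outline

Steinerberger [S] studies a graph through a measure whose distance potential is constant. When this measure is nonnegative, it is an optimal mixed strategy in a zero-sum game. Testing against it gives a Bonnet–Myers inequality: the diameter is at most twice the equilibrium value.

The bound ℓ ≤ τ/c_τ is an inequality of the same kind, for the resistance metric and with total length in place of diameter. To prove it, we pass to the Jacobian torus of Γ. There Haar measure is a nonnegative equilibrium measure for squared distance, and its value I determines τ [dJS].

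Theorem 3 bounds this value using one spanning tree at a time. We then average over a balanced family of spanning trees. This forces the density of μ along the edges to be large on average, which bounds τ from below.

## 2. Facts used

Fix a vertex set V and orient the edge set E. Let R_e be the resistance between the ends e⁺, e⁻ of e after e is deleted. Thus R_e = 0 for a loop and R_e = ∞ for a bridge. Put

$$q_e=\frac{\ell_e}{\ell_e+R_e}.$$

This is the μ-mass of the interior of e.

**(a) The energy formula.** For any vertex y, we have τ = ¼∫(∂ₓr(x,y))² dx [BR, Lemma 14.4]. On an edge e, the function r(·,y) is quadratic with second derivative −2/(ℓ_e+R_e) [CR, BR]. Integrating edge by edge gives

$$12\tau=\sum_e\ell_eq_e^2+3\sum_e\frac{\big(r(e^+,y)-r(e^-,y)\big)^2}{\ell_e}. \tag{1}$$

**(b) The Jacobian.** Let Z ⊂ ℝ^E be the space of circulations, with norm |x|² = Σℓ_e x_e². Let Λ = Z ∩ ℤ^E. De Jong and Shokrieh [dJS, Theorem B] proved

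$$I(\Lambda)=\frac{\ell(\Gamma)}8-\frac{\tau(\Gamma)}2. \tag{2}$$

**(c) Two-forests.** Suppose there are no loops and all edges have length 1. Let κ be the number of spanning trees and κ₂ the number of spanning forests with two components. Richman, Shokrieh and Wu [RSW, Theorem C] proved

$$4\frac{\kappa_2}{\kappa}=\sum_e r(e^+,e^-)^2+3\sum_e\big(r(e^+,y)-r(e^-,y)\big)^2 .$$

In this case q_e = 1 − r(e⁺,e⁻), and Foster's identity says that Σr(e⁺,e⁻) = |V| − 1. With g = |E| − |V| + 1, formula (1) becomes

$$12\tau=4\frac{\kappa_2}{\kappa}-|E|+2g. \tag{3}$$

**(d) Tree packing.** A 2k-edge-connected multigraph has k edge-disjoint spanning trees [NW, T]. By doubling every edge, it follows that a k-edge-connected graph has k spanning trees that together use each edge at most twice.

## 3. Proof of Theorem 3

The main step is one-dimensional. We show that restricting a quadratically penalized minimization to a random translate of ℤ costs at least 1/12 on average. The proof uses the classical convex-envelope description of the Hopf–Lax formula.

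For a bounded continuous function W on ℝ, put

$$M_W(x)=\min_{s\in\mathbb R}\big((x-s)^2+W(s)\big).$$

Below, O_B(1) denotes a quantity bounded in terms of B alone.

**Lemma 4.** *Suppose that |W| ≤ B and that s² + W(s) is convex. Then |W′| ≤ 2B+1 almost everywhere, and for all T > 0,*

$$\int_0^T M_W(x)\,dx=\int_0^T\Big(W-\frac14W'^2\Big)ds+O_B(1).$$

*Proof.* At a point of differentiability, convexity gives W(s±1) ≥ W(s) ± W′(s) − 1. This proves the bound on W′. Also |M_W| ≤ B.

First suppose that W is smooth and W″ > −2. Then x(s) = s + W′(s)/2 is an increasing bijection of ℝ, and s is the minimizer in the definition of M_W(x(s)). Hence

$$M_W(x(s))\,x'(s)=\Big(W+\frac{W'^2}4\Big)\Big(1+\frac{W''}2\Big)
=W-\frac{W'^2}4+\Big(\frac{WW'}2+\frac{W'^3}{24}\Big)'.$$

Integrate over [0,T]. The boundary terms are O_B(1), and so are x(0) and x(T) − T. This proves the formula in the smooth case.

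In general, apply the smooth case to W_ε = (1−ε)(W∗η_ε), where η_ε is a standard mollifier. We have |W_ε| ≤ B and W_ε″ ≥ −2(1−ε). As ε → 0, both W_ε → W and M_{W_ε} → M_W uniformly, while W_ε′ → W′ boundedly almost everywhere. So the formula passes to the limit. ∎

**Lemma 5.** *Let Y be continuous on ℝ with |Y| ≤ B. For every positive integer T,*

$$\int_0^1\!\!\int_0^T\min_{s\in\xi+\mathbb Z}\big((x-s)^2+Y(s)\big)\,dx\,d\xi\ \ge\ \int_0^T M_Y(x)\,dx+\frac T{12}-O_B(1).$$

*Proof.* Let F be the greatest convex minorant of s² + Y(s), and put W(s) = F(s) − s². Then −B ≤ W ≤ Y. The functions F and s² + Y have the same affine minorants, so M_W = M_Y.

Let F_ξ be the piecewise linear interpolant of F at the points of ξ + ℤ. It is convex. Put W_ξ(s) = F_ξ(s) − s². For j ∈ ξ + ℤ and 0 ≤ u ≤ 1,

$$W_\xi(j+u)=(1-u)W(j)+uW(j+1)+u(1-u).$$

In particular |W_ξ| ≤ B + ¼, and W_ξ ≤ Y on ξ + ℤ. Therefore

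$$\min_{s\in\xi+\mathbb Z}\big((x-s)^2+Y(s)\big)\ \ge\ M_{W_\xi}(x). \tag{4}$$

Direct integration and the Cauchy–Schwarz inequality give

$$\begin{aligned}
\int_j^{j+1}\Big(W_\xi-\frac14W_\xi'^2\Big)
&=\frac{W(j)+W(j+1)}2+\frac16-\frac14\Big(\big(W(j+1)-W(j)\big)^2+\frac13\Big)\\
&\ge\frac{W(j)+W(j+1)}2-\frac14\int_j^{j+1}W'^2+\frac1{12}.
\end{aligned}$$

Sum over j = ξ, ξ+1, …, ξ+T−1 and apply Lemma 4 to W_ξ. For 0 ≤ ξ ≤ 1 this yields

$$\int_0^T M_{W_\xi}\ \ge\ \sum_{i=0}^{T-1}W(\xi+i)-\frac14\int_0^T W'^2+\frac T{12}-O_B(1).$$

Integrating over ξ turns the sum into ∫₀ᵀW. Now apply Lemma 4 to W, and use M_W = M_Y and (4). ∎

**Lemma 6.** *Let φ be continuous on 𝕋 = ℝᵈ/ℤᵈ, and let β ∈ ℝᵈ. Then*

$$\int_{\mathbb T}\int_0^1\min_{s\in\xi+\mathbb Z}\big(s^2+\varphi(y-s\beta)\big)\,d\xi\,dy\ \ge\ \int_{\mathbb T}\min_{s\in\mathbb R}\big(s^2+\varphi(y-s\beta)\big)\,dy+\frac1{12}.$$

*Proof.* Apply Lemma 5 to Y(s) = φ(y − sβ), with B = max|φ|, and integrate over y. For fixed x, substitute s = x + s′. This translates y in 𝕋 and ξ in ℝ/ℤ, so the integrals over y and ξ do not depend on x. Divide by T and let T → ∞. ∎

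**Proof of Theorem 3.** The lattice L′ = {x : ⟨vᵢ,x⟩ ∈ ℤ for all i} contains L, so I(L) ≥ I(L′). Let G be the Gram matrix of the vᵢ. In the coordinates zᵢ = ⟨vᵢ,x⟩,

$$I(L')=J(G):=\int_{[0,1]^n}\min_{p\in\mathbb Z^n}(z-p)^{\mathsf T}G^{-1}(z-p)\,dz .$$

We prove J(G) ≥ Σ1/(12Gᵢᵢ) by induction on n. For n = 1 this is an equality. For n > 1, write

$$G=\begin{pmatrix}a&a\beta^{\mathsf T}\\ a\beta&H\end{pmatrix},\qquad K=H-a\beta\beta^{\mathsf T}.$$

The Schur complement K is positive definite. For z = (s,y),

$$z^{\mathsf T}G^{-1}z=\frac{s^2}a+(y-s\beta)^{\mathsf T}K^{-1}(y-s\beta),$$

and the minimum of this expression over s ∈ ℝ is yᵀH⁻¹y. Apply Lemma 6 to

$$\varphi(y)=a\min_{p\in\mathbb Z^{n-1}}(y-p)^{\mathsf T}K^{-1}(y-p).$$

The left side of Lemma 6 is aJ(G), and the integral on the right is aJ(H). Thus J(G) ≥ J(H) + 1/(12a), which completes the induction.

If the vᵢ form an orthogonal basis of L\*, then L = L′ and G is diagonal. The integral splits into one-dimensional integrals, and equality holds. ∎

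## 4. Lower bounds for τ

**Proposition 7.** *For every spanning tree T of Γ,*

$$\sum_{e\notin T}(\ell_e+R_e)\ \le\ \frac32\,\ell(\Gamma)-6\tau(\Gamma).$$

*Proof.* The coordinate functionals x ↦ x_e, for e ∉ T, form a basis of Λ\*. It is dual to the basis of fundamental cycles. By Thomson's principle,

$$\min\{|x|^2:\ x\in Z,\ x_e=1\}=\ell_e+R_e .$$

So the functional x ↦ x_e has squared norm 1/(ℓ_e+R_e). Theorem 3 bounds the sum by 12 I(Λ), and (2) finishes the proof. ∎

**Proof of the inequality in Theorem 1.** Both τ and ℓ scale linearly, so assume ℓ(Γ) = 1. Put u = √(12τ). There are no bridges, so all q_e are positive.

Average Proposition 7 over the k spanning trees from §2(d). Each edge lies outside at least k − 2 of them. Since ℓ_e + R_e = ℓ_e/q_e, we obtain

$$\Big(1-\frac2k\Big)\sum_e\frac{\ell_e}{q_e}\ \le\ \frac{3-u^2}2 .$$

By Jensen's inequality for t ↦ t^{−1/2}, and then by (1),

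$$\sum_e\frac{\ell_e}{q_e}\ \ge\ \Big(\sum_e\ell_eq_e^2\Big)^{-1/2}\ \ge\ \frac1u .$$

Therefore

$$3u-u^3\ \ge\ 2\Big(1-\frac2k\Big).$$

The function 3u − u³ increases on [0,1] and equals 2 sin 3θ at u = 2 sin θ. Hence u ≥ 2 sin(⅓ arcsin(1 − 2/k)). This says that τ = u²/12 ≥ γ_k. ∎

In particular, γ₄ = ⅓ sin²(π/18) = 0.010051… > 1/108. This proves Cinkir's conjecture for all 4-edge-connected graphs.

**Proof that c_τ ≥ γ₃.** We reduce to the 3-edge-connected case by two operations.

1. If e is a bridge, every circulation vanishes on e. Contracting e does not change the Euclidean lattice Λ. By (2), it lowers τ by ℓ_e/4, while it lowers ℓ by ℓ_e.
2. If {e,f} is a cut, then x_e = ±x_f on Z. Contract f and give e the length ℓ_e + ℓ_f. This preserves ℓ and the Euclidean lattice Λ, so it preserves τ.

Each operation reduces the number of vertices. The process therefore ends at a 3-edge-connected graph or at a graph with one vertex. In the first case τ ≥ γ₃ℓ by Theorem 1. In the second, τ = ℓ/12 by (1). Since γ₃ < 1/12 < 1/4, the original graph also satisfies τ ≥ γ₃ℓ. Numerically, γ₃ = 0.0042591… > 1/235. ∎

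## 5. The upper bound

We use Tower of Hanoi graphs, with lengths chosen so that every scale carries the same total length.

Let H₀ be a single vertex, which serves as all three terminals. To construct H_{n+1}, take three copies of Hₙ, and call the terminals of the i-th copy t^i_1, t^i_2, t^i_3. For each i < j, join t^i_j to t^j_i by a path of 3ⁿ unit edges. The new terminals are t^1_1, t^2_2, t^3_3.

Every permutation of the terminals extends to an automorphism. The graph Hₙ is bridgeless, and

$$\ell(H_n)=n3^n,\qquad g(H_n)=\frac{3^n-1}2. \tag{5}$$

**Proposition 8.** *As n → ∞, τ(Hₙ)/ℓ(Hₙ) → 239/47520.*

*Proof.* By (3), it suffices to compute κ₂/κ.

**Step 1: generating functions.** Work in the ring ℝ[ε]/(ε²). Call a component of a spanning forest *free* if it contains no terminal. Give a forest with j free components the weight εʲ. For Hₙ, define:

- A, the total weight of forests in which all three terminals are joined;
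- B, the total weight of forests in which terminals 2 and 3 are joined and terminal 1 is separate;
- C, the total weight of forests in which all three terminals are separate.

Write A = κ(1+εa) and b = B/A = s + εσ, with a, s, σ real. A two-forest either has one free component or separates one terminal from the other two. Hence

$$\kappa_2/\kappa=a+3s. \tag{6}$$

We show inductively that, for some real w,

$$C/A=3b^2+\varepsilon(b^3+w). \tag{7}$$

For H₀ this holds with a = s = σ = w = 0.

**Step 2: replacing each copy by a star.** The weights for H_{n+1} depend on each copy of Hₙ only through the weights of the five partitions of its terminals.

Consider a star with three legs, where a leg has weight 1 if present and b if absent. Its three partition weights are 1, b and 3b² + εb³. By (7), after extracting a factor A from each copy, we may replace that copy by this star, provided we add εw to the weight of the state with all three legs absent.

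Put N = 3ⁿ. A connecting path has weight 1 if intact. Its broken states have total weight P = N + εN(N−1)/2.

Two star centres are joined by a leg, a path and a leg in series. Call this a *side*. A side has weight 1 if intact, and its broken states have total weight

$$M=2b+P+\varepsilon(b^2+2bP)=m+\varepsilon h,$$

where

$$m=2s+N,\qquad h=2\sigma+\binom N2+s^2+2sN. \tag{8}$$

We now have a triangle with three pendant legs. An absent side has weight M and an absent leg has weight b.

The extra term εw contributes only if there is no other free component. In that case the rest of each of the two adjacent sides is intact. So an isolated corner of the triangle, together with its absent leg and two absent sides, has weight εD, where D = bM² + w.

**Step 3: the recursion.** A subscript + denotes a quantity for H_{n+1}. List the forests according to whether two, one or none of the sides are present. This gives

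$$\begin{aligned}
A_+/A^3&=3M,\\
B_+/A^3&=3bM+(M^2+\varepsilon D),\\
C_+/A^3&=3M(3b^2+\varepsilon b^3)+3\big(2bM^2+\varepsilon b^2M^2+2\varepsilon bD\big)+(M^3+3\varepsilon MD).
\end{aligned}$$

Dividing by the first line,

$$b_+=b+\frac M3+\frac{\varepsilon D}{3M},$$

$$\frac{C_+}{A_+}-3b_+^2=\varepsilon\Big(b^3+b^2M+\frac D3\Big)=\varepsilon\Big(b_+^3+\frac w3-\frac{m^3}{27}\Big).$$

This proves (7) for H_{n+1}. Comparing coefficients, we find

$$\begin{aligned}
s_+&=s+\frac m3, & w_+&=\frac w3-\frac{m^3}{27},\\
\sigma_+&=\sigma+\frac h3+\frac{sm}3+\frac w{3m},\qquad & a_+&=3a+\frac hm.
\end{aligned} \tag{9}$$

**Step 4: limits.** If z_{n+1} = θzₙ + dₙ with |θ| < 1 and dₙ → d, then zₙ → d/(1−θ). Apply this successively to sₙ/3ⁿ, wₙ/27ⁿ and σₙ/9ⁿ. By (8) and (9), the values of θ are 5/9, 1/81 and 5/27.

Denote the three limits by $\bar s,\bar w,\bar\sigma$, and the limits of mₙ/3ⁿ and hₙ/9ⁿ by $\bar m,\bar h$. Then

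$$3\bar s=\frac53\bar s+\frac13,\qquad\text{so}\quad \bar s=\frac14,\quad \bar m=\frac32;$$

$$27\bar w=\frac{\bar w}3-\frac18,\qquad\text{so}\quad \bar w=-\frac3{640}.$$

Next, $\bar h=2\bar\sigma+17/16$, and

$$9\bar\sigma=\frac53\bar\sigma+\frac{17}{48}+\frac18-\frac1{960},\qquad\text{so}\quad \bar\sigma=\frac{459}{7040},\quad \bar h=\frac{4199}{3520}.$$

The last recursion in (9) gives

$$\frac{a_{n+1}}{3^{n+1}}-\frac{a_n}{3^n}\ \longrightarrow\ \frac{\bar h}{3\bar m}=\frac{4199}{15840}.$$

Hence aₙ/(n3ⁿ) has the same limit. Both sₙ and g(Hₙ) are O(3ⁿ). By (3), (5) and (6),

$$\frac{12\,\tau(H_n)}{\ell(H_n)}\ \longrightarrow\ \frac{4199}{3960}-1=\frac{239}{3960}. \qquad\blacksquare$$

This proves the upper bound in Theorem 2.

Since Hₙ is bridgeless, the reduction in §4 uses only its second operation, which preserves both τ and ℓ. For large n it therefore produces 3-edge-connected graphs with τ/ℓ < 1/198. This proves the "only if" part of Theorem 1.

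## 6. The infimum is not attained

Suppose that Γ attains c_τ. By (2), Γ maximizes I(Λ)/ℓ(Γ) among all metrized graphs. The maximum is

$$\lambda=\frac18-\frac{c_\tau}2<\frac18 .$$

Let x be uniformly distributed in the Voronoi cell of Λ. If the edge lengths are changed to ℓ′_e, this cell is still a fundamental domain. So the new value of I is at most Σℓ′_e 𝔼x_e², with equality at the original lengths.

By (1) and (2), I is a smooth function of the edge lengths. It follows that ∂I/∂ℓ_e = 𝔼x_e². Maximality of I/ℓ then gives

$$\mathbb E\,x_e^2=\lambda\qquad\text{for every edge }e.$$

A segment has τ/ℓ = 1/4 and a circle has τ/ℓ = 1/12, so Γ is neither. It therefore has a vertex v of degree d ≥ 3.

The outgoing currents x₁,…,x_d on the half-edges at v sum to zero. Hence Σ_{i≠j}𝔼xᵢxⱼ = −dλ. After relabelling,

$$\mathbb E(x_1+x_2)^2\ \ge\ 2\lambda-\frac{2\lambda}{d-1}\ \ge\ \lambda .$$

Put X₁ = x₁, X₂ = x₂ and X₃ = −x₁ − x₂. Then Σ𝔼Xᵢ² ≥ 3λ.

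Replace v by a triangle with sides of length δ. Attach half-edge 1 to the first corner, half-edge 2 to the second, and all other half-edges to the third.

A circulation on the new graph is a pair (x,ζ), where x ∈ Z and ζ is the current on one side of the triangle. In these coordinates the new lattice is Λ_δ = Λ × ℤ. The three currents around the triangle have pairwise differences ±Xᵢ. Their mean $\bar\zeta$ equals ζ plus a linear function of x. So the squared norm of (x,ζ) is

$$|x|^2+\delta\Big(\frac13\sum_iX_i^2+3\bar\zeta^{\,2}\Big).$$

Take x in the interior of the Voronoi cell of Λ. The squared distance from (x,ζ) to Λ_δ is always at least |x|². For all sufficiently small δ, depending on x, it equals

$$|x|^2+\delta\Big(\frac13\sum_iX_i^2+3\operatorname{dist}(\bar\zeta,\mathbb Z)^2\Big).$$

Integrate over x and over ζ ∈ [0,1]. Fatou's lemma gives

$$\liminf_{\delta\to0}\frac{I(\Lambda_\delta)-I(\Lambda)}{\delta}\ \ge\ \lambda+\frac14\ >\ 3\lambda ,$$

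where the last step uses λ < 1/8. The total length has increased by exactly 3δ. So for small δ the new graph has I/ℓ > λ, a contradiction. This completes the proof of Theorem 2. ∎
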